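\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\bb}{\boldsymbol b}
\newcommand{\LF}{\mathcal{L}_F}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}^1}
\newcommand{\wsto}{\stackrel{*}{\rightharpoonup}}

\begin{document}

\title[Wetting and dewetting via a discrete trace inequality]
{Solid-state wetting and dewetting\\ via a discrete trace inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the theorem of Piovano and Vel\v{c}i\'c which obtains the planar Winterbottom problem as the limit of a sticky-disc model on a periodic substrate. Each site that can bind to the substrate is joined to infinity by two or three lattice paths, no two of which share an edge. Counting broken edges on these paths gives the wetting threshold, the coercivity of the energy, and a discrete trace inequality that already contains the averaged adhesion coefficient. Recovery sequences are obtained by sampling an arbitrary set of finite perimeter on a translate of the lattice. The $\Gamma$-convergence, the conservation of mass, and the convergence of minimizers follow in the whole dewetting regime. The effect on the $\Gamma$-limit of mass escaping to infinity is also determined.
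\end{abstract}

\maketitle

\section{Introduction}

A crystalline drop on a flat substrate $S$ takes its shape from the competition between the tension $\Gamma$ of its free surface and the energy $\sigma$ per unit length of its contact region. In the plane this leads to the problem, going back to W.~L.~Winterbottom \cite{Wi}, of minimizing
\begin{equation}\label{energy}
\cE(D):=\int_{\partial^*D\setminus\partial S}\Gamma(\nu_D)\,d\cH+\sigma\,\cH(\partial^*D\cap\partial S)
\end{equation}
among the sets $D\subset\R^2\setminus S$ of prescribed area. Recent proofs of the optimality of Winterbottom's construction can be found in \cite{Kh,KS}; this optimality is not used here.

In the absence of a substrate, the surface energy was derived from the sticky-disc model of \cite{HR} by Au Yeung, Friesecke, and Schmidt \cite{AFS}. The substrate was included by Piovano and Vel\v{c}i\'c \cite{PV1}. In their model the film atoms occupy sites of a triangular half-lattice, each film bond contributes $-2c_F$, and every $q$-th site of the lowest row offers a substrate bond of energy $-c_S$. They showed that drops form precisely when
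\begin{equation}\label{dewetting}
c_S<2m\,c_F,\qquad\text{where}\qquad
m:=\begin{cases}2&\text{if }q=1,\\ 3&\text{if }q\geq2,\end{cases}
\end{equation}
and that the energies and their minimizers then converge to \eqref{energy} and its minimizers, with $\sigma=2c_F-c_S/q$. In \cite{PV2} they extended their method to other relative positions of the two lattices. For a square-lattice model without mismatch, Friedrich, Kreutz, and Stefanelli \cite{FKS} proved crystallization and sharp fluctuation estimates.

The difficulty in \cite{PV1} is that the adhesion term is negative and oscillating, and that it may exceed the cost of the missing bonds of the adhering atom. The proof given there uses weighted strip energies and a rearrangement into almost-connected configurations for compactness, a blow-up at the substrate for the lower bound, and three successive approximations of the limit set for the upper bound.

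We prove the three main theorems of \cite{PV1} without these constructions. The starting point is that $m$ paths can be drawn from each adhesion site to infinity, with no edge used twice. If the site is occupied, each of its paths has to leave the configuration, and this explains \eqref{dewetting}. Stopping the same paths after $k$ rows gives
\[
\#\{\text{substrate bonds}\}\leq\Big(\frac1m+\frac1k\Big)\#\{\text{broken edges}\}+\frac{\#\{\text{atoms}\}}{qk},
\]
where on the right only the first $k$ rows are counted (Lemma \ref{lem:trace}). Under \eqref{dewetting} the first term is absorbed by the film energy. The second is a volume term, which passes to the limit under weak convergence and produces the coefficient $c_S/q$. For the upper bound we compute the mean energy of the discretizations of $D$ over all translates of the lattice, which requires no regularity of $D$. Finally, a single chain of inequalities for the largest component of a minimizer gives the conservation of mass, the existence of a bounded continuum minimizer, and the convergence to it.

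Several ingredients have precedents. Paying for a substrate bond with missing bonds far above it is the idea behind the strips of \cite{PV1}; we implement it by the elementary half of Menger's theorem on paths and cuts. Lemma \ref{lem:trace} and its use are a lattice counterpart of Emmer's trace inequality in capillarity theory \cite{Em}. Splitting the energy by bond directions is standard (see \cite{DP} and the references there), and counting along straight chains of bonds is central in \cite{FKS}. Lemma \ref{lem:structure} follows the argument of \cite{AFS}. Selecting a grid by averaging over its translates is a known device for free-discontinuity problems (see, e.g., \cite{Ch}). Splitting of mass is excluded by the strict subadditivity of the square root, as in \cite{PV1} and, more generally, in concentration-compactness \cite{Li}. The only results that we use without proof are textbook facts on measures and on sets of finite perimeter; the latter are stated in the Appendix.

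\subsection{Paper organization}
Section \ref{sec:setting} contains the models and the statements. The wetting regime is settled in Section \ref{sec:wetting}. Sections \ref{sec:compactness}, \ref{sec:lower}, and \ref{sec:upper} provide compactness, the lower bound, and the upper bound, which are combined in Section \ref{sec:proofs}.

\section{Mathematical setting and main results}\label{sec:setting}

\subsection{Setting with lattice configurations}
The model is that of \cite{PV1}. Let $S:=\{y\in\R^2:y_2<0\}$, $\rho:=2/\sqrt3$, and
\[
\bb_1:=(1,0),\qquad \bb_2:=\tfrac12(1,\sqrt3),\qquad \bb_3:=\bb_2-\bb_1 .
\]
Given $e_{FS}>0$ we put $x_F:=(0,e_{FS})$ and define the \emph{film lattice}
\[
\LF:=\{x_F+k_1\bb_1+k_2\bb_2:\ k_1,k_2\in\Z,\ k_2\geq0\}.
\]
The index $k_2$ is the \emph{row} of a site. Consecutive rows are $1/\rho$ apart, and the cell $Q:=[0,1)\bb_1+[0,1)\bb_2$ has area $1/\rho$. The substrate atoms fill a lattice $\mathcal L_S\subset\overline S$ with $\mathcal L_S\cap\partial S=e_S\Z\bb_1$, where $e_S=q/p$ for coprime $p,q\in\N$. (The preprint version of \cite{PV1} takes $e_{FS}=e_S$; the value of $e_{FS}$ plays no role.)

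A \emph{configuration} is a finite set $X\subset\LF$, and $\cC_n$ is the family of configurations with $n$ atoms. Two atoms at distance $1$ form a \emph{bond}, and connectedness is understood with respect to bonds. The energy of $X\in\cC_n$ is
\[
V_n(X):=\sum_{x\in X}\ \sum_{x'\in X\setminus\{x\}}v_{FF}(|x-x'|)+\sum_{x\in X}\ \sum_{x'\in\mathcal L_S}v_{FS}(|x-x'|).
\]
Here $e_{FF}:=1$ and, for $\alpha=F,S$, the potential $v_{F\alpha}(r)$ equals $+\infty$ if $r<e_{F\alpha}$, $-c_\alpha<0$ if $r=e_{F\alpha}$, and $0$ if $r>e_{F\alpha}$. The second double sum is therefore $-c_SA(X)$, where
\[
A(X):=\#(X\cap\Sigma),\qquad \Sigma:=x_F+q\Z\bb_1 .
\]
We call the elements of $\Sigma$ \emph{adhesion sites}.

\subsection{Setting with Radon measures}
For a configuration $X$ of any cardinality and $n\in\N$ let
\[
\mu^n_X:=\frac1n\sum_{x\in X}\delta_{x/\sqrt n}.
\]
On the space $\mathcal M(\R^2)$ of finite Radon measures we consider
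\[
E_n(\mu):=\begin{cases}
n^{-1/2}\big(V_n(X)+6c_Fn\big)&\text{if $\mu=\mu^n_X$ with $X\in\cC_n$},\\
+\infty&\text{otherwise.}\end{cases}
\]
We write $\mu_n\wsto\mu$ for weak* convergence against bounded continuous functions, and we speak of \emph{vague} convergence if the test functions have compact support. For nonnegative measures, $\mu_n\wsto\mu$ is equivalent to vague convergence together with $\mu_n(\R^2)\to\mu(\R^2)$. In particular, the two notions coincide on probability measures.

\subsection{Broken edges and escape paths}
An \emph{edge} is an ordered pair $(x,x+\bb_i)$ with $x\in\LF$ and $i\in\{1,2,3\}$. It is \emph{broken} for $X$ if $x\in X$ and $x+\bb_i\notin X$. We denote by $N(X)$ the number of broken edges, by $N_i(X)$ the number of those in direction $\bb_i$, and by $N(X;U)$ the number of those starting in a set $U$. Since $X\in\cC_n$ has $3n-N(X)$ bonds,
\begin{equation}\label{F}
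F(X):=V_n(X)+6c_Fn=2c_FN(X)-c_SA(X).
\end{equation}
The function $F$ is invariant under translations in $q\Z\bb_1$, and for disjoint $X,Y$
\begin{equation}\label{union}
F(X\cup Y)=F(X)+F(Y)-2c_F\,\#\{\text{bonds between $X$ and $Y$}\}.
\end{equation}

A \emph{run} in direction $\bb_i$ is a maximal string $x,x+\bb_i,\dots,x+l\bb_i$ of atoms, $l\geq0$. There are exactly $N_i(X)$ such runs, so $X$ meets at most $N_i(X)$ lattice lines parallel to $\bb_i$. If $X$ is connected, these lines are consecutive. Taking $i=1,2$ we obtain
\begin{equation}\label{size}
\#X\leq N_1(X)N_2(X)\leq N(X)^2,\qquad
\operatorname{diam}X\leq N(X)\ \text{ if $X$ is connected}.
\end{equation}
As $F$ takes finitely many values on $\cC_n$, it has a minimum there, and
\begin{equation}\label{f}
f(n):=\min_{\cC_n}F\leq16c_F\sqrt n\qquad\text{for all }n\geq0 .
\end{equation}
Indeed, place $n$ atoms in a lattice rhombus of $l\times l$ sites, $l:=\lceil\sqrt n\rceil$, row by row and from left to right. Each lattice line carries at most one run, so that $N\leq4l\leq8\sqrt n$.

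To every $x\in\Sigma$ we attach $m$ \emph{escape paths}, with $m$ as in \eqref{dewetting}:
\begin{align*}
\gamma_1(x)&:\quad x,\ x+\bb_2,\ x+2\bb_2,\ \dots\\
\gamma_2(x)&:\quad x,\ x+\bb_3,\ x+2\bb_3,\ \dots\\
\gamma_3(x)&:\quad x,\ x+\bb_1,\ x+\bb_1+\bb_2,\ x+\bb_1+2\bb_2,\ \dots\qquad\text{(only if $q\geq2$).}
\end{align*}
\emph{No edge belongs to two escape paths.} In fact, parallel half-lines rising from different sites of row $0$ are disjoint, and $x+\bb_1\notin\Sigma$ when $q\geq2$.

\subsection{Continuum setting}
Let $\cD$ be the family of Borel sets $D\subset\R^2\setminus S$ with finite area $|D|$ and finite perimeter $P(D)$. The reduced boundary of $D$ is $\partial^*D$ and its outer normal is $\nu_D$. We define $\cE$ on $\cD$ by \eqref{energy}, where $\sigma:=2c_F-c_S/q$ and $\Gamma$ is invariant under rotations by $\pi/3$ with
\[
\Gamma(-\sin\varphi,\cos\varphi)=2c_F\Big(\cos\varphi+\frac{\sin\varphi}{\sqrt3}\Big)\qquad\text{for }0\leq\varphi\leq\frac\pi3 .
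\]
It is convenient to set, for $\delta>0$,
\begin{gather*}
P_i(D):=\int_{\partial^*D}(\nu_D\cdot\bb_i)^+\,d\cH,\\
T(D):=\cH(\partial^*D\cap\partial S),\qquad
T_\delta(D):=\frac{|D\cap\{y_2<\delta\}|}{\delta}.
\end{gather*}
As checked in the Appendix, every $D\in\cD$ satisfies
\begin{gather}
\cE(D)=2c_F\rho\sum_{i=1}^3P_i(D)-\frac{c_S}{q}\,T(D),\label{split}\\
|D\setminus(D-h\bb_i)|\leq hP_i(D)\quad\text{for }h>0,\label{shift}\\
\lim_{\delta\to0}T_\delta(D)=T(D).\label{layer}
\end{gather}

\subsection{Main results}
The following three statements correspond to Theorems 2.2--2.4 in the preprint version of \cite{PV1}. We call $X\in\cC_n$ a \emph{wetting configuration} if $X\subset\Sigma$ and, in the case $q=1$, its sites are consecutive.

\begin{theorem}[Wetting regime]\label{thm:wetting}
If $c_S\geq2mc_F$, then for every $n\in\N$ the minimizers of $V_n$ are exactly the wetting configurations. If $c_S<2mc_F$, then for large $n$ no wetting configuration is a minimizer.
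\end{theorem}

\begin{theorem}[Mass conservation]\label{thm:mass}
Assume \eqref{dewetting}. If $D_n$ minimizes $V_n$ and $K_n$ is a connected component of $D_n$ of largest cardinality, then $\#K_n/n\to1$.
\end{theorem}

\begin{theorem}[Convergence of minimizers]\label{thm:main}
Assume \eqref{dewetting}.
\begin{itemize}
\item[1.] With respect to $\wsto$, the functionals $E_n$ $\Gamma$-converge to
\[
I_\infty(\mu):=\begin{cases}\cE(D)&\text{if $\mu=\rho\chi_D$ with $D\in\cD$ and $|D|=1/\rho$},\\+\infty&\text{otherwise.}\end{cases}
\]
\item[2.] $I_\infty$ has a minimizer $\rho\chi_D$ with $D$ bounded.
\item[3.] If $\mu_n$ minimizes $E_n$, then there are $c_n\in\Z$ such that a subsequence of $\mu_n(\cdot+c_n\bb_1)$ converges weakly* to a minimizer $\rho\chi_D$ of $I_\infty$ with $D$ bounded.
\end{itemize}
\end{theorem}

\begin{remark}\label{rem:vague}
In Assertion 1 the convergence must preserve the mass. The test functions in the preprint version of \cite{PV1} have compact support, and the lower bound is proved there for limits of mass one, for which the choice of test functions makes no difference. It cannot hold with $I_\infty$ for all vague limits: minimizers translated to infinity have bounded energy and tend vaguely to $0$, whereas $I_\infty(0)=+\infty$. To cover both conventions, we compute the full vague $\Gamma$-limit in Proposition \ref{prop:vague}.
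\end{remark}

\section{Wetting regime}\label{sec:wetting}

Since a configuration $X$ is finite, each of the $mA(X)$ escape paths that start in $X$ contains a broken edge. These edges are distinct, and so
\begin{equation}\label{cut}
N(X)-mA(X)\geq\#\{\text{broken edges lying on no escape path}\}\geq0 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:wetting}]
We claim that $N-mA$ is minimized on $\cC_n$ exactly by the wetting configurations.

If $q=1$, no escape path has a horizontal edge, so $N-2A\geq N_1\geq1$. The value $1$ can only be attained by a single horizontal run. Such a run has $N=2n+1$, and hence attains it if and only if $A=n$.

If $q\geq2$, wetting configurations have no bonds, so $N-3A=0$. Any other $X$ has a broken edge on no escape path. If $X$ meets a row other than row $0$, take a horizontal broken edge in that row. Otherwise take $(x,x+\bb_3)$ with $x\in X\setminus\Sigma$. This proves the claim.

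Now write $F=2c_F(N-mA)+(2mc_F-c_S)A$. If $c_S\geq2mc_F$, wetting configurations minimize both terms, and no other configuration minimizes the first. If $c_S<2mc_F$, they have $F\geq(2mc_F-c_S)n$, which exceeds $f(n)$ for large $n$ by \eqref{f}.
\end{proof}

\section{Compactness}\label{sec:compactness}

From now on we assume \eqref{dewetting}, that is, $\Delta:=2c_F-c_S/m>0$. By \eqref{F}, \eqref{cut}, and \eqref{size}, every configuration satisfies
\begin{equation}\label{coercive}
F(X)\geq\Delta N(X)\geq\Delta\sqrt{\#X}.
\end{equation}
Lemma \ref{lem:structure} and Theorem \ref{thm:lower} below hold, with the same proofs, when $n$ runs through a subsequence of $\N$.

\begin{lemma}\label{lem:structure}
If $\#X_n\leq n$, $F(X_n)\leq C\sqrt n$, and $\mu^n_{X_n}\to\mu$ vaguely, then $\mu=\rho\chi_D$ for some $D\in\cD$ with $\rho|D|\leq1$.
\end{lemma}

\begin{proof}
The sets $H_n:=(X_n+Q)/\sqrt n\subset\R^2\setminus S$ have area at most $1/\rho$ and perimeter $2(N_1(X_n)+N_2(X_n))/\sqrt n\leq2C/\Delta$. Hence a subsequence of $\chi_{H_n}$ converges in $L^1_{\rm loc}$ to some $\chi_D$ with $D\in\cD$ and $\rho|D|\leq1$. The measure $\rho\chi_{H_n}$ is obtained from $\mu^n_{X_n}$ by moving mass by at most $2/\sqrt n$, so the two have the same vague limit.
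\end{proof}

\begin{proposition}\label{prop:compact}
Let $D_n$ minimize $V_n$ and let $K_n$ be a connected component of $D_n$ of largest cardinality. There are $a_n\in q\Z$ such that every subsequence of $\mu^n_{K_n-a_n\bb_1}$ has a further subsequence converging weakly* to $\rho\chi_D$, for some bounded $D\in\cD$ with $0<\rho|D|\leq1$.
\end{proposition}

\begin{proof}
Summing over the components $K$ of $D_n$ and using \eqref{f}, \eqref{union}, and \eqref{coercive}, we get
\[
16c_F\sqrt n\geq\sum_KF(K)\geq\Delta\sum_K\sqrt{\#K}\geq\frac{\Delta\,n}{\sqrt{\#K_n}}.
\]
Thus $\#K_n/n$ is bounded away from zero and $F(K_n)\leq16c_F\sqrt n$. By \eqref{size} and \eqref{coercive}, $\operatorname{diam}K_n\leq16c_F\sqrt n/\Delta$.

Moreover, $K_n$ meets $\Sigma$. If it did not, we could translate it so that one of its lowest atoms lands on an adhesion site far away from $D_n$, and the energy would decrease. Choose $a_n\in q\Z$ with $x_F\in K_n-a_n\bb_1$. The measures $\mu^n_{K_n-a_n\bb_1}$ are then supported in a fixed ball and have mass at most one. Hence they are weakly* precompact, and Lemma \ref{lem:structure} identifies their limits.
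\end{proof}

\section{Lower bound}\label{sec:lower}

Let $R_k\subset\LF$ be the union of the rows $0,\dots,k-1$.

\begin{lemma}[Discrete trace inequality]\label{lem:trace}
For every configuration $X$ and every $k\geq1$,
\[
A(X)\leq\Big(\frac1m+\frac1k\Big)N(X;R_k)+\frac{\#(X\cap R_k)}{qk}.
\]
\end{lemma}

\begin{proof}
Call an escape path \emph{full} if all its sites in $R_k$ belong to $X$, and let $A_j$ be the number of $x\in\Sigma$ for which $\gamma_j(x)$ is full. Escape paths never descend, so a path that starts in $X$ and is not full has a broken edge starting in $R_k$. Since the paths share no edge,
\begin{equation}\label{notfull}
mA(X)\leq N(X;R_k)+\sum_{j=1}^mA_j .
\end{equation}

Fix $j$, and discard the first site of each path if $j=3$. The paths $\gamma_j(x)$, $x\in\Sigma$, are then disjoint parallel half-lines, whose union $U$ consists of every $q$-th site of each row. A full path contributes $k$ atoms to $X\cap R_k\cap U$. On the other hand, $X\cap R_k$ consists of at most $N(X;R_k)$ horizontal runs, and a run of $l$ atoms contains at most $l/q+1$ sites of $U$. Therefore
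\[
kA_j\leq\frac{\#(X\cap R_k)}{q}+N(X;R_k).
\]
Insert this in \eqref{notfull} and divide by $m$.
\end{proof}

\begin{theorem}\label{thm:lower}
If $X_n$ are configurations and $\mu_n:=\mu^n_{X_n}\wsto\rho\chi_D$ with $D\in\cD$, then
\[
\liminf_{n\to\infty}\frac{F(X_n)}{\sqrt n}\geq\cE(D).
\]
\end{theorem}

\begin{proof}
Take $\phi_1,\phi_2,\phi_3\in C^1_c(\{y_2>0\};[0,1])$, and let $\delta>0$ be so small that they vanish on $\{y_2\leq\delta\}$. Let $k=k_n$ be the number of rows at height at most $\delta\sqrt n$, so that $k/\sqrt n\to\rho\delta$. For large $n$ we have $c_S(1/m+1/k)\leq2c_F$ by \eqref{dewetting}. Hence \eqref{F} and Lemma \ref{lem:trace} give
\begin{equation}\label{absorb}
\frac{F(X_n)}{\sqrt n}\geq2c_F\,\frac{N(X_n;\LF\setminus R_k)}{\sqrt n}-\frac{c_S}{q}\cdot\frac{\sqrt n}{k}\,\mu_n(\{y_2\leq\delta\}).
\end{equation}
The limit measure does not charge the line $\{y_2=\delta\}$, so $\frac{\sqrt n}{k}\mu_n(\{y_2\leq\delta\})\to T_\delta(D)$.

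The sum of $\phi_i(x/\sqrt n)-\phi_i((x-\bb_i)/\sqrt n)$ over the atoms $x$ of a run in direction $\bb_i$ telescopes. It is at most $1$, and it is at most $0$ if the last atom of the run lies in $R_k$. Consequently,
\[
\frac{N(X_n;\LF\setminus R_k)}{\sqrt n}\geq\sum_{i=1}^3\int\sqrt n\,\Big[\phi_i(y)-\phi_i\Big(y-\frac{\bb_i}{\sqrt n}\Big)\Big]\,d\mu_n(y).
\]
The integrands converge uniformly to $\nabla\phi_i\cdot\bb_i$. By \eqref{absorb} and the Gauss--Green formula,
\[
\liminf_{n\to\infty}\frac{F(X_n)}{\sqrt n}\geq2c_F\rho\sum_{i=1}^3\int_{\partial^*D}\phi_i\,\nu_D\cdot\bb_i\,d\cH-\frac{c_S}{q}\,T_\delta(D).
\]
Let $\delta\to0$, using \eqref{layer}, and then take the supremum over the $\phi_i$. The supremum of the $i$-th integral is $\int_{\partial^*D\setminus\partial S}(\nu_D\cdot\bb_i)^+d\cH$. This equals $P_i(D)$, because $\nu_D=(0,-1)$ on $\partial^*D\cap\partial S$. We conclude by \eqref{split}.
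\end{proof}

\section{Upper bound}\label{sec:upper}

\begin{theorem}\label{thm:upper}
For every $D\in\cD$ there are configurations $Y_n$ such that
\[
\mu^n_{Y_n}\wsto\rho\chi_D\qquad\text{and}\qquad\limsup_{n\to\infty}\frac{F(Y_n)}{\sqrt n}\leq\cE(D).
\]
If $|D|=1/\rho$, they can be chosen in $\cC_n$.
\end{theorem}

\begin{proof}
\textbf{Step 1 (Sampling).} Write $s:=\sqrt n$ and $\Lambda:=x_F+\Z\bb_1+\Z\bb_2$, and let $\langle\cdot\rangle$ denote the mean over
\[
z\in Z:=-x_F+[0,q)\bb_1+[0,1)\bb_2,\qquad |Z|=q/\rho .
\]
The sets $x+Z$, $x\in\Lambda$, cover the plane exactly $q$ times. Thus, for every Borel function $g\geq0$,
\begin{equation}\label{mean}
\Big\langle\sum_{x\in\Lambda}g\Big(\frac{x+z}{s}\Big)\Big\rangle=\rho s^2\int_{\R^2}g\,dy .
\end{equation}
Define
\[
Y(z):=\{x\in\Lambda:\ (x+z)/s\in D\},\qquad H(z):=(Y(z)+z+Q)/s .
\]
By \eqref{mean}, $Y(z)$ is finite for almost every $z$. It is contained in $\LF$, since $x+Z\subset S$ for $x\in\Lambda\setminus\LF$. From \eqref{mean} and \eqref{shift} we get
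\[
\langle N_i(Y(z))\rangle=\rho s^2\,|D\setminus(D-\bb_i/s)|\leq\rho s\,P_i(D).
\]
The sets $x+Z$, $x\in\Sigma$, tile the strip $\{0\leq y_2<1/\rho\}$, and so
\[
\langle A(Y(z))\rangle=\frac{\rho s^2}{q}\,\Big|D\cap\Big\{y_2<\frac1{\rho s}\Big\}\Big|=\frac sq\,T_{1/(\rho s)}(D).
\]
Finally, integrating cell by cell and using \eqref{mean} and fact (c) of the Appendix,
\begin{align*}
\langle|H(z)\triangle D|\rangle
&=\frac1{s^2}\int_Q\Big\langle\sum_{x\in\Lambda}\Big|\chi_D\Big(\frac{x+z}s\Big)-\chi_D\Big(\frac{x+z+w}s\Big)\Big|\Big\rangle\,dw\\
&=\rho\int_Q|D\triangle(D-w/s)|\,dw\leq\frac{2P(D)}{s}.
\end{align*}
In view of \eqref{F}, \eqref{split}, and \eqref{layer}, these three estimates show that
\[
\Big\langle\frac{F(Y(z))}{s}+\sqrt s\,|H(z)\triangle D|\Big\rangle\leq\cE(D)+o(1).
\]
Choose $z_n$ at which the quantity in brackets does not exceed its mean, and put $Y_n:=Y(z_n)$. The energy bound follows, and $|H(z_n)\triangle D|\to0$ because $F\geq0$. The measure $\rho\chi_{H(z_n)}$ is obtained from $\mu^n_{Y_n}$ by moving mass by $O(1/s)$. Hence $\mu^n_{Y_n}\to\rho\chi_D$ vaguely and $\#Y_n/n\to\rho|D|$, that is, $\mu^n_{Y_n}\wsto\rho\chi_D$.

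\smallskip
\textbf{Step 2 (Exact cardinality).} Let $|D|=1/\rho$, so that $\#Y_j/j\to1$. For large $n$ let $j=j_n$ be the largest index with $\#Y_j\leq n$. Then $j\to\infty$ and $\#Y_j\leq n<\#Y_{j+1}$, whence $j/n\to1$ and $r:=n-\#Y_j=o(n)$. Add to $Y_j$ a minimizer of $F$ in $\cC_r$, translated in $q\Z\bb_1$ so as to be disjoint from $Y_j$. By \eqref{union} and \eqref{f}, the resulting $Y_n'\in\cC_n$ satisfies
\[
F(Y_n')\leq F(Y_j)+16c_F\sqrt r\leq\sqrt n\,\big(\cE(D)+o(1)\big).
\]
Since $j/n\to1$ and $r/n\to0$, we also have $\mu^n_{Y_n'}\wsto\rho\chi_D$.
\end{proof}

\section{Proof of the main theorems in the dewetting regime}\label{sec:proofs}

\begin{proof}[Proof of Theorems \ref{thm:mass} and \ref{thm:main}]
Let $\mu_n\wsto\mu$ with $\liminf_nE_n(\mu_n)<\infty$, and pass to a subsequence of finite energy that realizes the lower limit. Then $\mu(\R^2)=1$, so $\mu=\rho\chi_D$ with $D\in\cD$ and $|D|=1/\rho$ by Lemma \ref{lem:structure}. Theorem \ref{thm:lower} gives $\liminf_nE_n(\mu_n)\geq I_\infty(\mu)$. Together with Theorem \ref{thm:upper}, this proves Assertion 1.

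Set $\cE_0:=\inf I_\infty$ and $\ell:=\liminf_nf(n)/\sqrt n$. By \eqref{coercive} and Theorem \ref{thm:upper},
\begin{equation}\label{ell}
0<\ell\leq\limsup_{n\to\infty}\frac{f(n)}{\sqrt n}\leq\cE_0<\infty .
\end{equation}
Let $D_n$, $K_n$, and $a_n$ be as in Proposition \ref{prop:compact}. Take any subsequence along which $f(n)/\sqrt n\to\ell$, and refine it so that $\mu^n_{K_n-a_n\bb_1}\wsto\rho\chi_D$. Here $D$ is bounded and $\lambda:=\rho|D|=\lim_n\#K_n/n\in(0,1]$. There is no bond between $K_n$ and $D_n\setminus K_n$, so
\[
f(n)=F(K_n)+F(D_n\setminus K_n)\geq F(K_n-a_n\bb_1)+f(n-\#K_n).
\]
Divide by $\sqrt n$. Theorem \ref{thm:lower}, the scaling $\cE(tD)=t\,\cE(D)$, and \eqref{ell} yield
\[
\ell\ \geq\ \cE(D)+\ell\sqrt{1-\lambda}\ \geq\ \cE_0\sqrt\lambda+\ell\sqrt{1-\lambda}\ \geq\ \ell\big(\sqrt\lambda+\sqrt{1-\lambda}\,\big).
\]
As $\ell>0$ and $\lambda>0$, this forces $\lambda=1$ and $\cE(D)=\cE_0=\ell$. Assertion 2 follows.

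By \eqref{ell} we now know that, along the whole sequence,
\begin{equation}\label{limit}
f(n)/\sqrt n\to\cE_0 .
\end{equation}
The preceding argument therefore applies to every subsequence. Hence $\#K_n/n\to1$, which is Theorem \ref{thm:mass}.

Finally, the minimizers of $E_n$ are the measures $\mu_n=\mu^n_{D_n}$ with $D_n$ minimizing $V_n$. Since $\#(D_n\setminus K_n)=o(n)$, along the subsequence chosen above we have $\mu_n(\cdot+a_n\bb_1/\sqrt n)\wsto\rho\chi_D$. Put $c_n:=\lfloor a_n/\sqrt n\rfloor$ and refine the subsequence so that $a_n/\sqrt n-c_n\to\theta\in[0,1]$. Then $\mu_n(\cdot+c_n\bb_1)\wsto\rho\chi_{D+\theta\bb_1}$, and $D+\theta\bb_1$ is again a bounded minimizer. This is Assertion 3.
\end{proof}

We end with the complement announced in Remark \ref{rem:vague}, on which the above proofs do not depend.

\begin{proposition}\label{prop:vague}
Assume \eqref{dewetting}. With respect to vague convergence, $E_n$ $\Gamma$-converges to the functional that equals
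\[
\cE(D)+\cE_0\sqrt{1-\rho|D|}
\]
if $\mu=\rho\chi_D$ with $D\in\cD$ and $\rho|D|\leq1$, and $+\infty$ otherwise.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:structure} and Theorem \ref{thm:main}, only the case $\mu=\rho\chi_D$ with $\lambda:=\rho|D|<1$ remains. Let $B_r$ be the open ball of radius $r$ about the origin.

For the upper bound, add to the configuration $Y_n$ of Theorem \ref{thm:upper} a minimizer with $n-\#Y_n$ atoms, translated in $q\Z\bb_1$ so as to avoid $Y_n\cup B_n$. The vague limit is unchanged, and \eqref{union} and \eqref{limit} give the energy bound.

For the lower bound, let $D_n\in\cC_n$ and $\mu_n:=\mu^n_{D_n}\to\rho\chi_D$ vaguely. Since $\mu_n(B_r)\to\rho|D\cap B_r|$ for each $r$, we can let $r_n\to\infty$ so slowly that $\mu_n(B_{r_n})$ and $\mu_n(B_{r_n+1})$ both tend to $\lambda$. The annulus $\sqrt n\,(B_{r_n+1}\setminus B_{r_n})$ then contains $o(n)$ atoms, and it contains $\lfloor\sqrt n\rfloor$ disjoint annuli of width $1$. One of these, say $B_{t_n+1}\setminus B_{t_n}$, contains $o(\sqrt n)$ atoms. For $X_n:=D_n\cap B_{t_n}$ we have $\mu^n_{X_n}\wsto\rho\chi_D$ and, by \eqref{union},
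\[
F(D_n)\geq F(X_n)+f(n-\#X_n)-o(\sqrt n).
\]
We conclude by Theorem \ref{thm:lower} and \eqref{limit}.
\end{proof}

\section*{Appendix}

We use the following standard facts on planar sets of finite perimeter; see \cite[Chapter 3]{AFP} or \cite[Part II]{Ma}.
\begin{itemize}
\item[(a)] If $\sup_nP(H_n)<\infty$, then a subsequence of $\chi_{H_n}$ converges in $L^1_{\rm loc}$ to the characteristic function of a set of finite perimeter.
\item[(b)] If $|D|+P(D)<\infty$, then $\cH(\partial^*D)=P(D)$ and $\int_D\nabla\phi\,dy=\int_{\partial^*D}\phi\,\nu_D\,d\cH$ for every bounded Lipschitz function $\phi$. At each point of $\partial^*D$ the blow-ups of $D$ converge to the half-plane with outer normal $\nu_D$.
\item[(c)] If $|D|+P(D)<\infty$, then $|D\triangle(D-w)|\leq\int_{\partial^*D}|\nu_D\cdot w|\,d\cH$ for every $w\in\R^2$.
\end{itemize}
For $D\in\cD$, fact (b) shows that $\nu_D=(0,-1)$ on $\partial^*D\cap\partial S$. With $\phi=1$ it also gives $\int_{\partial^*D}\nu_D\,d\cH=0$, so that
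\begin{equation}\label{half}
\int_{\partial^*D}|\nu_D\cdot\bb_i|\,d\cH=2P_i(D).
\end{equation}

\begin{proof}[Proof of \eqref{split}--\eqref{layer}]
For $\nu=(-\sin\varphi,\cos\varphi)$ with $0\leq\varphi\leq\pi/3$ we have $\sum_i|\nu\cdot\bb_i|=\sin\varphi+\sqrt3\cos\varphi$. This sum is invariant under rotations of $\nu$ by $\pi/3$, so $\Gamma(\nu)=c_F\rho\sum_i|\nu\cdot\bb_i|$ for all unit vectors $\nu$. Since $\Gamma(0,-1)=2c_F$,
\[
\cE(D)=\int_{\partial^*D}\Gamma(\nu_D)\,d\cH-\frac{c_S}{q}\,T(D),
\]
and \eqref{split} follows from \eqref{half}.

The sets $D$ and $D-h\bb_i$ have the same finite area, so $|D\setminus(D-h\bb_i)|=\frac12|D\triangle(D-h\bb_i)|$. Thus \eqref{shift} follows from (c) and \eqref{half}.

Finally, the second component of the formula in (b) with $\phi(y):=(1-|y_2|/\delta)^+$ gives
\[
|T_\delta(D)-T(D)|\leq\cH(\partial^*D\cap\{0<y_2<\delta\}),
\]
which tends to $0$ with $\delta$. This is \eqref{layer}.
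\end{proof}

\begin{thebibliography}{99}

\bibitem{AFP} L.~Ambrosio, N.~Fusco, D.~Pallara, \emph{Functions of bounded variation and free discontinuity problems}, Oxford University Press, 2000.

\bibitem{AFS} Y.~Au Yeung, G.~Friesecke, B.~Schmidt, Minimizing atomic configurations of short range pair potentials in two dimensions: crystallization in the Wulff shape, \emph{Calc. Var. Partial Differential Equations} \textbf{44} (2012), 81--100.

\bibitem{Ch} A.~Chambolle, An approximation result for special functions with bounded deformation, \emph{J. Math. Pures Appl.} \textbf{83} (2004), 929--954.

\bibitem{DP} G.~Del Nin, M.~Petrache, Continuum limits of discrete isoperimetric problems and Wulff shapes in lattices and quasicrystal tilings, arXiv:2101.11977.

\bibitem{Em} M.~Emmer, Esistenza, unicit\`a e regolarit\`a nelle superfici di equilibrio nei capillari, \emph{Ann. Univ. Ferrara Sez. VII} \textbf{18} (1973), 79--94.

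\bibitem{FKS} M.~Friedrich, L.~Kreutz, U.~Stefanelli, Crystallization in the Winterbottom shape and sharp fluctuation laws, arXiv:2509.05642.

\bibitem{HR} R.~C.~Heitmann, C.~Radin, The ground state for sticky disks, \emph{J. Stat. Phys.} \textbf{22} (1980), 281--287.

\bibitem{Kh} Sh.~Yu.~Kholmatov, On the minimality of the Winterbottom shape, arXiv:2402.02179.

\bibitem{KS} L.~Kreutz, B.~Schmidt, A note on the Winterbottom shape, \emph{Proc. Roy. Soc. Edinburgh Sect. A} (2024), doi:10.1017/prm.2024.118.

\bibitem{Li} P.-L.~Lions, The concentration-compactness principle in the calculus of variations. The locally compact case, part 1, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} \textbf{1} (1984), 109--145.

\bibitem{Ma} F.~Maggi, \emph{Sets of finite perimeter and geometric variational problems}, Cambridge University Press, 2012.

\bibitem{PV1} P.~Piovano, I.~Vel\v{c}i\'c, Microscopical justification of solid-state wetting and dewetting, \emph{J. Nonlinear Sci.} \textbf{32} (2022), article 32; preprint version arXiv:2010.08787.

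\bibitem{PV2} P.~Piovano, I.~Vel\v{c}i\'c, Microscopical justification of the Winterbottom problem for well-separated lattices, \emph{Nonlinear Anal.} \textbf{231} (2023), 113113.

\bibitem{Wi} W.~L.~Winterbottom, Equilibrium shape of a small particle in contact with a foreign substrate, \emph{Acta Metall.} \textbf{15} (1967), 303--310.

\end{thebibliography}

\end{document}
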